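# An Almost Linear Rate of Homogenization for Liquid Drops on a Rough Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study volume constrained minimizers of the capillary energy on a solid that is rough, and possibly chemically patterned, with period $\varepsilon$. We prove that above a layer of thickness $O(\varepsilon)$ such a drop lies within $C\varepsilon|\log\varepsilon|^2$ of a spherical cap. The result holds in every dimension. It covers all hydrophobic surfaces and all flat patterned surfaces, and it covers the remaining surfaces when the drop keeps away from the walls of its container. The exponent $1$ is optimal; the earlier estimates of Caffarelli–Mellet and Feldman–Kim give at most the exponent $1/2$. We also obtain the sharp rate $O(\varepsilon)$ for the energy.

## 1. Introduction

A drop of prescribed volume rests on a solid whose surface is periodic at a small scale $\varepsilon$. Let $n=d+1\ge2$ and write points of $\mathbb R^n$ as $X=(x,z)$. The region above the solid is
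$$G_\varepsilon=\{z>\varepsilon\phi(x/\varepsilon)\},$$
where $\phi\in C^{1,1}(\mathbb R^d)$ is $\mathbb Z^d$-periodic, $\max\phi=0$ and $\min\phi=-M$. After division by the liquid–vapor tension and removal of a constant, the energy of a drop $L\subset G_\varepsilon$ is
$$E_\varepsilon(L)=\operatorname{Per}(L,G_\varepsilon)+\int_{\partial^*L\cap\partial G_\varepsilon}\gamma(x/\varepsilon)\,d\mathcal H^d .\tag{1.1}$$
Here $\gamma$ is a periodic Borel function with $\sup|\gamma|<1$. A chemically homogeneous solid has $\gamma\equiv\cos\theta_Y$, and it is hydrophobic when $\gamma\ge0$.

As in [FK], the drop is confined to $\Omega=U\times\mathbb R$, and contact with the walls is charged as free surface. We take $U$ to be a bounded Lipschitz domain. Throughout, $L_\varepsilon$ is any minimizer of (1.1) among subsets of $\Omega\cap G_\varepsilon$ of volume $\mathrm{Vol}$.

The cell problems of Alberti and DeSimone [AD] produce two constants, $\sigma_0$ and $\bar\gamma=\cos\bar\theta_Y\in(-1,1)$. The homogenized energy is
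$$\bar E(L)=\operatorname{Per}(L,\{z>0\})+\bar\gamma\,\mathcal H^d(\partial^*L\cap\{z=0\})+\sigma_0|U|.$$
Its minimizers of volume $\mathrm{Vol}$ are the horizontal translates of a cap $L_0=B_{\rho_0}(0,z_0)\cap\{z>0\}$ with $z_0=\bar\gamma\rho_0$. We assume that $U$ contains a disc of radius $\rho_0$.

To measure uniform convergence, let $\operatorname{dev}_h(L)$ be the least $m$ such that, for some $x$ and up to null sets,
$$B_{\rho_0-m}(x,z_0)\subset L\subset B_{\rho_0+m}(x,z_0)\qquad\text{in }\{z>h\}.$$
When $m$ and $h$ are small, this controls the Hausdorff distance between the drop and the cap above height $h$.

Feldman and Kim [FK, Section 7] proved the following rates:

- $\varepsilon^{1-o(1)}$ for the energy;
- $\varepsilon^{\alpha-o(1)}$ in measure;
- $\varepsilon^{\alpha/n-o(1)}$ uniformly, outside a boundary layer of thickness $\varepsilon^{\beta+(1-\beta)\alpha/n-o(1)}$, where $\beta=\frac{2d}{(d+1)(d+2)}$.

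Here $\alpha\le1/2$ is the stability exponent of the cap. The later inequality of Pascale and Pozzetta [PP] allows $\alpha=1/2$. In three dimensions this gives $\varepsilon^{1/2-o(1)}$ in measure, and $\varepsilon^{1/6-o(1)}$ uniformly above height $\varepsilon^{4/9-o(1)}$.

Our first theorem removes the $o(1)$ losses and reduces the layer to a fixed number of periods.

**Theorem A** (see Section 7.1). *There is $N=N(d,\phi,\gamma)$ such that, for small $\varepsilon$:*

1. *(Energy)* $\ |E_\varepsilon(L_\varepsilon)-\bar E(L_0)|\le C\varepsilon$.
2. *(Measure)* $\ \min_x|L_\varepsilon\Delta(L_0+x)|\le C\varepsilon^{1/2}$.
3. *(Boundary layer)* $\ \operatorname{dev}_{N\varepsilon}(L_\varepsilon)\le C\varepsilon^{1/(2n)}$.

Since the stability inequality is quadratic, a comparison of energies cannot go beyond $\varepsilon^{1/2}$. Our main result shows that the true rate is much faster.

**Theorem B** (see Section 7.2). *Assume one of the following.*

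- **(H1)** *$\inf\gamma\sqrt{1+|D\phi|^2}>-1$, and $U$ contains a disc of radius larger than $\rho_0$.*
- **(H2)** *$\operatorname{dist}(L_\varepsilon\cap\{z>N\varepsilon\},\partial\Omega)\ge\eta$ for a fixed $\eta>0$.*

*Then, for small $\varepsilon$,*
$$\operatorname{dev}_{N\varepsilon}(L_\varepsilon)+\min_x|L_\varepsilon\Delta(L_0+x)|\le C\varepsilon|\log\varepsilon|^2 .$$
*Moreover, let $\nu_0$ be the radial unit field of the best fitting ball. The outer normal $\nu$ of $L_\varepsilon$ satisfies*
$$|\nu-\nu_0|\le C\,\frac{\varepsilon|\log\varepsilon|^2}{z}\qquad\text{on }\partial^*L_\varepsilon\cap\{z>N\varepsilon\}.$$

The constants depend on $d,\phi,\gamma,\mathrm{Vol},U$ and, under (H2), on $\eta$. The last estimate says that the homogenized contact angle is visible at all heights $\varepsilon|\log\varepsilon|^2\ll z\ll1$.

The first condition in (H1) holds for every hydrophobic surface, for every flat patterned surface, and for mildly hydrophilic rough surfaces. Nothing is assumed about uniqueness or stability in the cell problems.

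Appendix B gives a surface satisfying (H1) for which the energy error, the error in measure and $\operatorname{dev}_{N\varepsilon}$ are all at least $c\varepsilon$. So Theorem A(1) is sharp, and Theorem B is sharp up to the logarithms. We do not know whether the logarithms are needed. For a strongly hydrophilic drop that approaches the wall, we prove only Theorem A.

The main idea is to derive the homogenized Euler–Lagrange equation with an almost linear error. Smooth variations cannot do this, because they feel the pinning force of the microstructure. Instead we translate part of the configuration by one period. This creates a dislocation in the contact line, which costs about $\varepsilon^2|\log\varepsilon|$. Averaging over the position of the dislocation reproduces a smooth variation of size $\varepsilon$.

The cut through the rough layer is affordable only for sets that are monotone under the translation. We therefore apply the argument to monotone barriers, and then compare the drop with them.

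### 1.1. Literature

The qualitative theory is due to Alberti and DeSimone [AD], and the convex formulation of their cell problem is studied in [CCDF]. Rates on flat patterned surfaces were obtained by Caffarelli and Mellet [CM] in the periodic case and by Mellet and Nolen [MN] in the random case. The closest work to ours is [FK], whose setting we adopt.

Quantitative homogenization and large-scale regularity for Bernoulli problems are developed in [F1, F2, AF]. Local minimizers exhibit hysteresis [CM2, FK2, LFO], so global minimality is essential here. We know of no earlier rate better than $\varepsilon^{1/2}$ for the shape of the drop.

Several of our tools are borrowed:

- Pushing the drop down to bound its perimeter near the solid comes from [CM, DM, FK].
- The monotonicity of least minimizers is the Birkhoff property of Moser [Mo] and of Caffarelli and de la Llave [CL].
- The penalization that defines the barriers is modeled on [ATW].
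- Duality with a Green function is familiar from [AL].
- The final linearization follows Savin [S] and De Silva [DS], with the half-relaxed limits of [BP].

The logarithmic cost of a dislocation is classical, and it matches the contact line elasticity of [JG]. Cutting minimizers and translating the pieces along the lattice also gives optimal rates for Hamilton–Jacobi equations [TY].

### 1.2. Outline of the paper

Section 2 fixes notation. Section 3 bounds the energy of the rough layer from above and below, and Section 4 treats the volume constraint. Section 5 proves perimeter and density estimates down to scale $\varepsilon$. Section 6, the core of the paper, proves the almost linear rate for barriers. Section 7 deduces Theorems A and B.

## 2. Notations and background material

### 2.1. Constants and sets

We rescale so that $\rho_0=1$, and always take $\varepsilon$ small. A constant is *universal* if it depends only on $d,\phi,\gamma$. Universal constants are unaffected by translating the pattern and by permuting or reflecting the $x$-coordinates.

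The open cube of side $r$ in $\mathbb R^d$ centered at $x$ is $\Box_r(x)$, and $Q_r(x)=\Box_r(x)\times(-\infty,r)$. The set $\operatorname{spt}A$ is the support of $\mathbf 1_A$.

For a set $A$ of locally finite perimeter, $\nu=(\nu_x,\nu_z)$ is the outer normal and $A^t\subset\mathbb R^d$ is the trace from below on $\{z=t\}$. We write $\operatorname{Per}'$ for perimeter in $\mathbb R^d$. For a.e. $t$ the two traces agree and $\operatorname{Per}(A,\{z=t\})=0$; all levels and cuts below are chosen generic in this sense. For generic $0<a<b$,
$$\begin{gathered}\int_a^b\operatorname{Per}'(A^t,\Box)\,dt=\int_{\partial^*A\cap(\Box\times(a,b))}|\nu_x|\,d\mathcal H^d,\\ |(A^a\Delta A^b)\cap\Box|\le\operatorname{Per}(A,\Box\times(a,b)).\end{gathered}\tag{2.1}$$

### 2.2. The energy

Let $E(A,W)$ be the energy (1.1) localized to a Borel set $W$. We use three standard facts [Ma, Chapters 12, 16, 19]. The energy is lower semicontinuous in $L^1$. Gluing two sets along a hypersurface costs the area on which their traces differ. Finally,
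$$E(A\cup A',W)+E(A\cap A',W)\le E(A,W)+E(A',W).\tag{2.2}$$
Replacing $A$ by $G_\varepsilon\setminus A$ and $\gamma$ by $-\gamma$ changes the energy only by a constant. This is what we mean by *symmetry*.

We call $A$ a *$\Lambda$-minimizer* in an open set $W$ if
$$E(A,W')\le E(A',W')+\Lambda|A\Delta A'|$$
whenever $A'\subset G_\varepsilon$ and $A\Delta A'\Subset W'\subset W$ with $W'$ bounded. If $B_{2r}(X)\subset W$ and $\Lambda r\le1$, comparison with $A\setminus B_r(X)$ gives
$$\operatorname{Per}(A,B_r(X))\le Cr^d.\tag{2.3}$$
If $B_r(X)\subset W\cap\{z>0\}$, $\Lambda r\le 1$ and $X\in\operatorname{spt}A$, then removing concentric balls gives the interior density estimate $|A\cap B_r(X)|\ge cr^n$ [Ma, Chapter 21].

### 2.3. Stability of caps

For $A\subset\{z>0\}$ put $P_{\bar\gamma}(A)=\operatorname{Per}(A,\{z>0\})+\bar\gamma\mathcal H^d(\partial^*A\cap\{z=0\})$.

**Theorem 2.1** ([PP, Theorem 1.1]). *Let $0<|A|<\infty$, and let $L_A$ be the dilate of $L_0$ with volume $|A|$. Then*
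$$P_{\bar\gamma}(A)\ge P_{\bar\gamma}(L_A)\Big(1+c(n,\bar\gamma)\min_x\frac{|A\Delta(L_A+x)|^2}{|A|^2}\Big).$$

## 3. The Cell Problems

### 3.1. Periodic sets

In this subsection $\varepsilon=1$, sets are $\mathbb Z^d$-periodic, and all quantities are taken per period. Call $B\subset G_1$ *dry* if it is bounded above, and *wet* if $G_1\setminus B$ is bounded above. Define
$$\sigma_0=\inf_{B\text{ dry}}E(B),\qquad\sigma_1=\inf_{B\text{ wet}}E(B),\qquad\bar\gamma=\sigma_1-\sigma_0 .$$
By (2.1), truncation at a positive height does not raise the energy. Hence there are minimizers $F_0\subset\{z\le\frac12\}$ and $F_1\supset\{z>\frac12\}$. These are the periodic cell problems of [AD] and [FK, Section 3].

The divergence theorem for the constant field $e_n$ gives, for dry $B$,
$$|\text{vertical projection of }\partial^*B\cap\partial G_1|\le\operatorname{Per}(B,G_1).\tag{3.1}$$
The same inequality holds for nonperiodic sets of finite volume.

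The next lemma is proved in [FK] for constant $\gamma$.

**Lemma 3.1.** $|\bar\gamma|<1$.

*Proof.* Since $D\phi=0$ on $\{\phi=0\}$, there is a generic $\delta>0$ such that $|\gamma|\sqrt{1+|D\phi|^2}\le b<1$ on $\{\phi\ge-\delta\}$. The wet set $B=G_1\cap\{z>-\delta\}$ then has $E(B)<1$, and (3.1) gives $E(F_0\cap B)\ge0$. By (2.2),
$$\sigma_1\le E(F_0\cup B)\le\sigma_0+E(B)<\sigma_0+1.$$
The other bound follows by symmetry. ∎

**Lemma 3.2.** *There are universal $c_1\in(0,1)$ and $K\ge2$ such that, for every periodic $B$ and every $t\ge K$,*
$$E(B,\{z<t\})\ge\sigma_0+\bar\gamma|B^t|+c_1\operatorname{Per}(B,\{1<z<t\}).$$

*Proof.* Write $f(t)=|B^t|$.

**1.** Suppose that $B$ is dry. Put $\mathsf d=E(B)-\sigma_0$ and $P(t)=\operatorname{Per}(B,\{z>t\})$. We claim that $P(1)\le C\mathsf d$.

Testing the two cell problems with $B\cap\{z<t\}$ and $B\cup\{z>t\}$, and using $P(t)\ge f(t)$, gives for a.e. $t>0$
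$$\int_{\partial^*B\cap\{z>t\}}(1-\nu_z)=P(t)-f(t)\le\mathsf d,\qquad \mathsf d\ge\bar\gamma-1+2f(t).$$
Let $\kappa=(1+\bar\gamma)/4$. If $f>1-\kappa$ on a set of positive measure, then $\mathsf d\ge2\kappa$, and so $P(1)\le \mathsf d+1\le C\mathsf d$.

Otherwise $f(t)\le C\operatorname{Per}'(B^t)$ for a.e. $t>0$, by the isoperimetric inequality on the torus. Since $|\nu_x|^2\le2(1-\nu_z)$, (2.1) gives
$$V(t):=\int_t^\infty f\le C\sqrt{\mathsf d\,P(t)} .$$
We may assume $P(1)\ge2\mathsf d$. Then $f(t)\ge P(t)/2\ge P(1)/2$ on $(0,1)$, so $V^2\le C\mathsf d|V'|$ there. Integrating gives $V(\frac12)\le C\mathsf d$. As $V(\frac12)\ge P(1)/4$, the claim follows. By symmetry, wet sets satisfy $P(1)\le C(E(B)-\sigma_1)$.

**2.** For general $B$ and generic $t\ge K$, choose $t'\in(1,t)$ with
$$\min\{f(t'),1-f(t')\}\le\frac C{t-1}\operatorname{Per}(B,\{1<z<t\}).$$
By symmetry, assume $f(t')\le\frac12$. Step 1, applied to $B\cap\{z<t'\}$, gives
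$$E(B,\{z<t'\})+f(t')\ge\sigma_0+c\operatorname{Per}(B,\{1<z<t'\}).$$
By (2.1),
$$\operatorname{Per}(B,\{t'<z<t\})\ge\bar\gamma\big(f(t)-f(t')\big)+(1-|\bar\gamma|)\operatorname{Per}(B,\{t'<z<t\}).$$
Add the two inequalities. The error $2f(t')$ is absorbed when $K$ is large. Nongeneric $t$ are obtained as limits from below. ∎

### 3.2. The energy of the rough layer

**Proposition 3.3.** *Let $\Box$ be a cube of side $r\ge\varepsilon$, and let $A\subset G_\varepsilon$.*

*(a) For $t\ge K\varepsilon$,*
$$E(A,\Box\times\{z<t\})\ge\sigma_0|\Box|+\bar\gamma|A^t\cap\Box|+c_1\operatorname{Per}(A,\Box\times(\varepsilon,t))-Ctr^{d-1}.\tag{3.2}$$

*(b) Let $t\ge\varepsilon$, and let $B$ be the trace of $A$ from above on $\{z=t\}$. Then $A$ can be redefined in $\Box\times\{z<t\}$ so that*
$$E(A,\overline\Box\times\{z\le t\})\le\sigma_0|\Box|+\bar\gamma|B\cap\Box|+Ct\big(\operatorname{Per}'(B,\Box)+r^{d-1}\big).\tag{3.3}$$

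We call the operation in (b) *refilling*.

*Proof.* We may assume $r\in\varepsilon\mathbb N$. Indeed, the part of $\Box$ outside the largest such subcube has measure at most $C\varepsilon r^{d-1}$, and the same bound holds for the area of the solid surface over it.

(a) Extend $A\cap(\Box\times\mathbb R)$ with period $r$. Below height $t$ this adds at most $Ctr^{d-1}$ to the perimeter per period. Average the indicator of the extension over its $(r/\varepsilon)^d$ lattice translates. This gives an $\varepsilon$-periodic function $u$ with values in $[0,1]$.

The functional
$$\mathcal I(u)=\int_{G_\varepsilon\cap\{z<t\}}(1-c_1\mathbf 1_{z>\varepsilon})\,d|Du|+\int_{\partial G_\varepsilon}\gamma(x/\varepsilon)\,u-\bar\gamma\int u(x,t^-)\,dx$$
is convex and invariant under lattice translations. So the averaging does not increase it. By the coarea formula and Lemma 3.2, $\mathcal I(u)\ge\sigma_0|\Box|$.

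(b) Divide $\Box$ into cubes $q$ of side $\varepsilon$. In $q\times\{z<\varepsilon\}$ use $\varepsilon F_1$ if $B$ fills more than half of $q$, and $\varepsilon F_0$ otherwise. Between heights $\varepsilon$ and $t$ use the cylinder over $B$.

By the relative isoperimetric inequality, the minority phase in $q$ has measure at most $C\varepsilon\operatorname{Per}'(B,q)$. A face between cubes of different types costs at most $C\varepsilon^d$, and $B$ has perimeter at least $c\varepsilon^{d-1}$ in the union of the two cubes. The cylinder costs at most $t\operatorname{Per}'(B,\Box)$, and the lateral boundary at most $Ctr^{d-1}$. Summing gives (3.3). ∎

## 4. Volume Constrained Minimizers

Minimizers exist by the direct method and the height bound of [CM]; see [FK, Section 5]. Those arguments do not use that $\gamma$ is constant.

**Lemma 4.1.** *There is $\Lambda_0$, independent of $\varepsilon$, such that every $A\subset\Omega\cap G_\varepsilon$ of finite volume satisfies*
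$$E_\varepsilon(L_\varepsilon)\le E_\varepsilon(A)+\Lambda_0(\mathrm{Vol}-|A|)_+ .$$
*In particular, $L_\varepsilon$ is a $\Lambda_0$-minimizer in $\Omega$.*

*Proof.* We have $E_\varepsilon(L_\varepsilon)\le C$ and $E_\varepsilon(A)\ge\operatorname{Per}(A,G_\varepsilon)-C$. So we may assume $\operatorname{Per}(A,G_\varepsilon)\le C$ and $|A|\ge\mathrm{Vol}/2$. The volume below $z=0$ is $O(\varepsilon)$.

If $|A|>\mathrm{Vol}$, truncate $A$ at a suitable positive height. If $|A|<\mathrm{Vol}$, stretch $A\cap\{z>0\}$ vertically by a factor $1+t$ with $t\le C(\mathrm{Vol}-|A|)$. This costs at most $Ct$. ∎

To apply (3.2) across the wall, we extend a set $A\subset\Omega$ to $\tilde A=A\cup(\varepsilon F_0\setminus\Omega)$. For a cube of side $r\ge\varepsilon$,
$$E(\tilde A,\overline\Box\times\mathbb R)=E(A,\overline\Box\times\mathbb R)+E\big(\varepsilon F_0,(\overline\Box\setminus\overline U)\times\mathbb R\big)+O(\varepsilon r^{d-1}).\tag{4.1}$$
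The error term bounds the area of the wall below height $\varepsilon$.

## 5. Macroscopic regularity of the contact line

In this section $N\ge M$ is a large universal constant. Once it is fixed, we put
$$h=N\varepsilon.$$

### 5.1. The perimeter near the solid

**Proposition 5.1.** *Let $A$ be a $\Lambda$-minimizer in $Q_{4r}$, with $\Lambda r\le1$. For $N\varepsilon\le t\le r$,*
$$\operatorname{Per}(A,\Box_r\times(\varepsilon,t))\le Ctr^{d-1}.$$

*Proof.* Put $\Pi(\rho,t)=\operatorname{Per}(A,\Box_\rho\times(\varepsilon,t))$. By (2.3), $\operatorname{Per}(A,Q_{3r})\le Cr^d$. We claim that, if $r\le\rho<\rho+\delta\le2r$ and $K\varepsilon\le t\le\delta/4$, then
$$\Pi(\rho,t)\le\frac{C\varepsilon}t\,\Pi(\rho+\delta,2t)+\frac{Ctr^d}\delta .\tag{5.1}$$

Take $\rho'\in(\rho,\rho+\delta)$, $\tau\in(t,2t)$ and $b\in(r,2r)$. In $\Box_{\rho'}\times(\varepsilon,b)$ replace $A$ by $A-(\tau-\varepsilon)e_n$. Then refill $\Box_{\rho'}\times\{z<\varepsilon\}$.

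The set $A$ and its translate differ by volume at most $Ctr^d$ in $\Box_{2r}\times(\varepsilon,2r)$. So, on average over $\rho'$ and $b$, the cuts along the sides and the top cost at most $Ctr^d/\delta$. The same bound holds for the term $\operatorname{Per}(A,\Box_{\rho'}\times(b,b+\tau))$, and for $\Lambda$ times the volume changed.

Minimality and (3.3) therefore give, for suitable $\rho'$ and $b$,
$$E(A,\Box_{\rho'}\times\{z<\tau\})\le\sigma_0|\Box_{\rho'}|+\bar\gamma|A^\tau\cap\Box_{\rho'}|+C\varepsilon\operatorname{Per}'(A^\tau,\Box_{\rho+\delta})+\frac{Ctr^d}\delta .$$
Compare this with (3.2) and average over $\tau$. This proves (5.1).

Now let $\delta_j=2^{-j-1}r$, $t_j=2^jt$ and $a_j=\Pi(r+\delta_0+\dots+\delta_{j-1},t_j)$. If $N$ is large, (5.1) gives
$$a_j\le\tfrac18a_{j+1}+C4^jtr^{d-1}$$
as long as $t_j\le\delta_j/4$. At the first $j$ for which this condition fails, $a_j\le Cr^d\le C4^jtr^{d-1}$. Summing gives $a_0\le Ctr^{d-1}$. ∎

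### 5.2. Density estimates down to the period

**Proposition 5.2.** *Let $A$ be a $\Lambda$-minimizer in $B_r(X_*)$, where $\Lambda r\le1$ and $X_*=(x_*,z_*)$ has $z_*\ge N\varepsilon$. If $X_*\in\operatorname{spt}A$, then*
$$|A\cap B_r(X_*)|\ge cr^n .$$
*The same statement holds for $G_\varepsilon\setminus A$.*

*Proof.* For $r\le8nz_*$ this is the interior estimate. Otherwise fix $T\in(K\varepsilon,2K\varepsilon)$, and set
$$V(\rho)=|A\cap Q_\rho(x_*)\cap\{z>T\}|,\qquad 2z_*\le\rho\le\frac r{2n}.$$
The interior estimate gives $V(2z_*)\ge\kappa(2z_*)^n$ for every sufficiently small universal $\kappa$.

Replace $A$ by $\varepsilon F_0$ in $Q_\rho$. Minimality and (3.2) give, for a.e. $\rho$,
$$\operatorname{Per}(A,Q_\rho\cap\{z>T\})+\bar\gamma|A^T\cap\Box_\rho|\le CV'+\Lambda V+C\varepsilon\rho^{d-1}.$$
Since $|\bar\gamma|<1$, (2.1) and the isoperimetric inequality yield
$$cV^{d/n}\le CV'+\frac V\rho+C\varepsilon\rho^{d-1}.$$

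Suppose that $\kappa\rho^n/2\le V(\rho)\le\kappa\rho^n$. The last two terms are then absorbed, if we first take $\kappa$ small and then $N$ large. So $(V^{1/n})'\ge c>\kappa^{1/n}$ at such $\rho$. Hence $V(\rho)$ never falls below $\kappa\rho^n$. The statement for the complement follows by symmetry. ∎

The slab $\{z\le h\}$ meets $G_\varepsilon\cap B_r$ in volume at most $C\varepsilon r^d$. So for $r\ge C\varepsilon$ the estimate holds for $A\cap\{z>h\}$ as well.

**Corollary 5.3.** *There is $r_0>0$ such that both conclusions of Proposition 5.2 hold for $L_\varepsilon$ whenever $z_*\ge h$ and $r\le r_0$, even if the ball meets the wall.*

*Proof.* For the liquid, apply the proof to $\tilde L_\varepsilon$. Each competitor used there is of the form $\tilde A$ with $A\subset\Omega$. So Lemma 4.1 and (4.1) give the required comparison, up to an error $C\varepsilon\rho^{d-1}$ of the kind already present.

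For the vapor, either $B_{r/2}(X_*)\subset\Omega$ and the proposition applies, or a fixed fraction of $B_r(X_*)$ lies in $\{z>0\}\setminus\Omega$. ∎

## 6. Monotone barriers

### 6.1. Construction

In this section $X=(x_1,y)$ with $y=(x',z)$, and $\ell=|\log\varepsilon|$. Fix $R\in[6,7]$ with $2R\in\varepsilon\mathbb N$, and let $\mathbb T=\mathbb R^{d-1}/2R\mathbb Z^{d-1}$. If $d=1$, then $\mathbb T$ is a point.

Let $\bar w:\mathbb T\times[0,1]\to[-1,1]$ be a $C^4$ function that vanishes for $z\ge\frac12$. Put
$$s=x_1-\bar w(y),\qquad\bar A=\{s<0\},\qquad\xi=\frac{\nabla s}{|\nabla s|},\qquad H=\operatorname{div}\xi .$$
Both $\xi=(\xi_1,\xi_y)$ and $H$ depend only on $y$. We call $\bar w$ a *profile* if it satisfies the homogenized Young law
$$\xi_z=-\bar\gamma\quad\text{on }\{z=0\}.\tag{6.1}$$

Fix $\Lambda_*\ge1$ and put $\Lambda=\Lambda_*\ell$. With either choice of sign, define the pressure
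$$p=H-s\ \text{ in }\{z>h\},\qquad p=\pm\Lambda\ \text{ in }\{z\le h\}.$$
The large pressure in the thin layer will localize the comparison argument of Section 7.

A *competitor* is a subset of $G_\varepsilon\cap\{z<1\}$ that is $2R$-periodic in $x'$, is full in $\{x_1<-R\}$, and is empty in $\{x_1>R\}$. Among competitors we minimize
$$\mathcal F(A)=E(A,W)-\int_{A\cap W}p,\qquad W=(-R-1,R+1)\times\mathbb T\times(-\infty,1).$$
The *barrier* $A$ is a minimizer of least volume in $W$; it exists by the direct method. It is a $\Lambda$-minimizer locally in $\{|x_1|<R\}$. Near $z=1$ this is understood after even reflection.

Let $m$ be the essential supremum of $|s|$ on $(A\Delta\bar A)\cap\{h<z<1\}$.

**Theorem 6.1.** *We have $m\le C\varepsilon\ell^2$, where $C$ depends only on $d,\phi,\gamma,\Lambda_*$ and $\|\bar w\|_{C^4}$.*

All constants in this section have this dependence.

### 6.2. Preliminary estimates

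**Lemma 6.2.** *$A\subset A+\varepsilon e_1$. Consequently, on almost every line parallel to $e_1$,*
$$\int|\mathbf 1_A-\mathbf 1_{A\pm\varepsilon e_1}|\,dx_1\le\varepsilon.\tag{6.2}$$

*Proof.* Let $A^+=A+\varepsilon e_1$. Both $A\cap A^+$ and $(A\cup A^+)-\varepsilon e_1$ are competitors. The energy is periodic and $p$ is nonincreasing in $x_1$, so
$$\mathcal F(A\cup A^+)-\mathcal F(A^+)\ge\mathcal F\big((A\cup A^+)-\varepsilon e_1\big)-\mathcal F(A)\ge0 .$$
By (2.2), $A\cap A^+$ is then a minimizer. Since $A$ has least volume, $A\subset A^+$. The integral in (6.2) now telescopes. ∎

**∘ Projected quantities.** Let $D=\mathbb T\times(h,1)$. For $y\in D$, let $I_r(y)$ be the intersection of $D$ with the cube of side $r$ centered at $y$.

Let $\pi_\#$ denote the push-forward to $D$ under $(x_1,y)\mapsto y$. Define the perimeter and excess measures
$$\mathcal P=\pi_\#(\mathcal H^d\llcorner\partial^*A),\qquad\mathcal G=\pi_\#\big((1-\xi\cdot\nu)\,\mathcal H^d\llcorner\partial^*A\big).$$
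We write $\mathcal G_{A'}$ for the excess of another competitor $A'$. Set
$$v(y)=\int(\mathbf 1_A-\mathbf 1_{\bar A})\,dx_1,\qquad w=\bar w+v,\qquad\hat A=\{x_1<w\}.$$
Then $|v|\le m$. With all measures taken on $\partial^*A$, the divergence theorem gives
$$\pi_\#(\nu_1\mathcal H^d)=dy,\qquad\pi_\#(\nu_y\mathcal H^d)=-Dw,\qquad\pi_\#(s\nu_1\mathcal H^d)=v\,dy .\tag{6.3}$$

On almost every line parallel to $e_1$, either $A$ and $\hat A$ agree, or the line meets $\partial^*A$ at a point where $\nu_1<0$. At such points $1-\xi\cdot\nu\ge c$. Hence, for Borel $I\subset D$,
$$|(A\Delta\hat A)\cap(\mathbb R\times I)|\le Cm\,\mathcal G(I).\tag{6.4}$$

For $T\in(h,2h)$ and a competitor $A'$, define, with all sets intersected with $W$,
$$\mathcal F_T(A')=\operatorname{Per}(A',\{T<z<1\})+\bar\gamma|(A')^T|-\int_{A'\cap\{z>T\}}p .$$
Since $\xi_z=0$ on $\{z=1\}$, the divergence theorem for $\xi$ gives
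$$\begin{aligned}\mathcal F_T(A')-\mathcal F_T(\bar A)={}&\mathcal G_{A'}(\{z>T\})+\int_{(A'\Delta\bar A)\cap\{z>T\}}|s|\\&+\int\big(\mathbf 1_{(A')^T}-\mathbf 1_{\bar A^T}\big)(\xi_z+\bar\gamma)\,dx .\end{aligned}\tag{6.5}$$
In the last term, $\xi_z+\bar\gamma=O(\varepsilon)$ by (6.1).

We abbreviate $\Gamma(r)=r^{d-1}+\Lambda r^d$.

**Lemma 6.3.** *We have*
$$\mathcal G(D)\le C\Lambda\varepsilon,\qquad m\le C(\Lambda\varepsilon)^{1/(n+1)}.\tag{6.6}$$
*Moreover, for $m+h\le r\le C$ and $t\ge h$,*
$$\mathcal P(I_r(y)\cap\{z<t\})\le C\min\{t,r\}\,\Gamma(r).\tag{6.7}$$

*Proof.* Compare $A$ with the set that equals $\bar A$ above height $T$ and is refilled over the cube $(-R,R)^d$. The pressure below $T$ contributes $O(\Lambda\varepsilon)$. So (3.2), (3.3) and (6.5) give, after letting $T\downarrow h$,
$$\mathcal G(D)+\int_{(A\Delta\bar A)\cap\{z>h\}}|s|\le C\Lambda\varepsilon .$$

Suppose $m\ge C\varepsilon$. There is a point above height $h$ that lies either in $\operatorname{spt}A$ with $s\ge m/2$, or in the support of the complement with $s\le-m/2$. By Lemma 6.2 we may slide it until $|s|$ is comparable to $\min\{m,1\}$ and $|x_1|\le3$. Proposition 5.2, at radius $\rho=c\min\{m,1/\Lambda\}$, gives $\rho^{n+1}\le C\Lambda\varepsilon$. This proves (6.6).

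Over $I_r(y)$, the set $\partial^*A$ lies in $\{|s|\le m\}$. So it is covered by boundedly many cubes of side $r$. Subdivide these into cubes of side $r'=\min\{r,c/\Lambda\}$. Use Proposition 5.1 in each if $t\le r'$, and (2.3) otherwise. This gives (6.7). ∎

### 6.3. A Caccioppoli inequality

Define
$$\mathcal E(r)=\sup_y\mathcal G(I_r(y)),\qquad\mathcal M(r)=\sup_y r^{-d}\big|(A\Delta\bar A)\cap(\mathbb R\times I_r(y))\big| .$$

**Lemma 6.4.** *There is $C_0$ such that, for $C_0(m+\varepsilon)\le r\le C$,*
$$\mathcal E(r)\le Cmr^{d-2}\mathcal M(r)+C\varepsilon\Gamma(r).$$

*Proof.* By (6.6), we may assume that $r$ is less than a small constant. Fix the center. By (6.4), there is $\rho\in(2r,3r)$ such that gluing $A$ to $\hat A$ along $\mathbb R\times(\partial I_\rho\cap D)$ costs at most $C(m/r)\mathcal G(I_{3r})$.

Let $0\le\zeta\le1$ equal $1$ on $I_r$ and vanish outside $I_{2r}$, with $|\nabla\zeta|\le C/r$. Define
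$$A'=\{x_1<\bar w+(1-\zeta^2)v\}\quad\text{over }I_\rho\cap\{z>T\},$$
and let $A'=A$ elsewhere.

If $I_{3r}$ meets $\{z<2h\}$, we also modify the rough layer. Take a cube $\Box$ of side $Cr$ that contains the part of $\{|s|\le m,\ z=T\}$ lying over $I_{3r}$. By (6.7), we can choose $T\in(h,2h)$ with $\operatorname{Per}'(A^T,\Box)\le C\Gamma(r)$. The variation of $w(\cdot,T)$ is controlled by this perimeter, and $|v|\le r$. Hence $\operatorname{Per}'((A')^T,\Box)\le C\Gamma(r)$. Refill $A'$ in $\Box\times\{z<T\}$.

In either case, minimality, (3.2) and (3.3) give
$$\mathcal F_T(A)\le\mathcal F_T(A')+C\varepsilon\Gamma(r).$$

The excess of the graph of $\bar w+u$ is the measure $\Phi(Du)$, where
$$\Phi(y,q)=\sqrt{1+|\nabla\bar w+q|^2}-\xi\cdot(1,-\nabla\bar w-q).$$
The function $\Phi$ is convex in $q$ and satisfies $0\le\Phi\le|q|^2/2$. By (6.3), $\Phi(Dv)\le\mathcal G$ as measures. Convexity gives
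$$\Phi\big((1-\zeta^2)Dv-2v\zeta\nabla\zeta\,dy\big)\le(1-\zeta^2)\,\mathcal G+2v^2|\nabla\zeta|^2dy .$$
Insert this in (6.5). The strip $\{h<z<T\}$ carries excess at most $C\varepsilon\Gamma(r)$, by (6.7). We obtain
$$\mathcal G(I_r)\le\frac C{r^2}\int_{I_{3r}}v^2+\frac{Cm}r\,\mathcal G(I_{3r})+C\varepsilon\Gamma(r).$$
Now use $v^2\le m|v|$, cover $I_{3r}$ by cubes of side $r$, and take the supremum over centers. The middle term is absorbed if $C_0$ is large. ∎

### 6.4. The homogenized Euler–Lagrange equation

Let $a=\xi_1(\mathrm{Id}-\xi_y\otimes\xi_y)$. This is the Hessian of the area integrand at $\nabla\bar w$, and it is uniformly elliptic.

**Lemma 6.5.** *Let $y_0\in D$ and $m+h\le r\le1$. Put $\varrho(y)=r+|y-y_0|$ and $g=\varrho^{1-d}$. If $\psi\in C^1(\overline D)$ satisfies $|\psi|+|\nabla\psi|\le g$, then*
$$\Big|\int_Da\nabla\psi\cdot dDv+\int_Dv\psi\,dy\Big|\le C\varepsilon\ell^2+C\int_Dg\,d\mathcal G .$$

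*Proof.* Summing (6.7) over the dyadic shells $\varrho\sim2^jr$, and then over dyadic heights, gives
$$\int_{\{z<t\}}g\,d\mathcal P\le Ct\ell\quad(t\ge h),\qquad\int_D g\Big(\frac1z+\frac1\varrho\Big)d\mathcal P\le C\ell^2.\tag{6.8}$$
By (2.1), we can choose $T\in(h,2h)$ such that
$$\int g(x',T)\,d\operatorname{Per}'(A^T,\cdot)\le C\ell,\qquad\int_{\mathbb T}g(x',T)\,dx'\le C\ell .\tag{6.9}$$
The second bound holds for every $T$.

**∘ The competitors.** Choose a $C^1$ function $\beta$ comparable to $g\min\{z,\varrho\}$, with $|\nabla\beta|\le Cg$. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $(-\infty,-1]$ and $\vartheta(t)+\vartheta(-t)=1$. For $\tau\in\mathbb R$ put
$$\psi_\tau=\vartheta\Big(\frac{\psi-\tau}\beta\Big)-\mathbf 1_{\tau<0}.$$
This vanishes for large $|\tau|$. We have $|\nabla\psi_\tau|\le Cg/\beta$, and the gradient is zero unless $|\psi-\tau|<\beta$. Therefore
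$$\int\psi_\tau\,d\tau=\psi,\qquad\int\psi_\tau^2\,d\tau\le Cg,\qquad\int|\nabla\psi_\tau|^2d\tau\le Cg\Big(\frac1z+\frac1\varrho\Big).\tag{6.10}$$

Let $\zeta\in C_c^\infty(-4,4)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $[-3,3]$. Put $\Psi(x)=\zeta(x_1)\psi(x',T)$. Define a competitor $A_\tau$ as follows.

- Above height $T$, it is the image of $A$ under the shear $(x_1,y)\mapsto(x_1+\varepsilon\psi_\tau(y),y)$.
- Below height $T$, if $\tau>0$, it equals $A+\varepsilon e_1$ over $\{\Psi>\tau\}$, and $A$ elsewhere.
- Below height $T$, if $\tau<0$, it equals $A-\varepsilon e_1$ over $\{\Psi<\tau\}$, and $A$ elsewhere.

Minimality gives $\int(\mathcal F(A_\tau)-\mathcal F(A))\,d\tau\ge0$. We estimate the contributions to this integral in turn.

**∘ Above height $T$.** The shear multiplies area by
$$\big|(\nu_1,\nu_y-\varepsilon\nu_1\nabla\psi_\tau)\big|\le1-\varepsilon\nu_1\,\nu_y\cdot\nabla\psi_\tau+\tfrac12\varepsilon^2|\nabla\psi_\tau|^2 .$$
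Since $\partial_1p=-1$ here, the pressure term changes by
$$-\varepsilon\int_{\partial^*A}p\,\psi_\tau\nu_1+\tfrac12\varepsilon^2\int\psi_\tau^2\,dy .$$
By (6.8) and (6.10), the total contribution is at most
$$-\varepsilon\int_{\partial^*A\cap\{z>T\}}\nu_1(\nu_y\cdot\nabla\psi+p\psi)+C\varepsilon^2\ell^2 .$$

**∘ At height $T$.** The boundary of $A^T$ lies in $\{|x_1|\le2\}$, where $\zeta=1$. So the two traces of $A_\tau$ differ only on lines where $|\psi-\tau|<\beta$. On such a line they differ by at most $\varepsilon$ times the number of boundary points of $A^T$. By (6.9), the contribution is at most
$$2\varepsilon\int\beta\,d\operatorname{Per}'(A^T,\cdot)\le C\varepsilon^2\ell .$$

**∘ The cut through the rough layer.** This is where monotonicity is used. By the coarea formula, (6.2) and (6.9), the cuts along the level sets of $\Psi$ cost at most
$$\sum_\pm\int_{\{z<T\}}|\nabla\Psi|\,|\mathbf 1_A-\mathbf 1_{A\pm\varepsilon e_1}|\le C\varepsilon T\int_{\mathbb T}g(x',T)\,dx'\le C\varepsilon^2\ell .$$
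In the same way, the pressure below $T$ contributes at most $C\Lambda\varepsilon^2\ell$.

**∘ The energy of the rough layer.** Let $e$ be the projection to $\mathbb R^d$ of the measure $E(A,\,\cdot\cap\{z<T\})$. By periodicity, the remaining contribution is exactly $\varepsilon\int\chi\,de$, where
$$\varepsilon\chi(x)=\psi^+(x',T)\big[\zeta(x_1+\varepsilon)-\zeta(x_1)\big]+\psi^-(x',T)\big[\zeta(x_1-\varepsilon)-\zeta(x_1)\big].$$
The function $\chi$ is supported in $\{3-\varepsilon\le|x_1|\le4+\varepsilon\}$, and $|\chi|+|\nabla\chi|\le Cg(x',T)$. Its integral in $x_1$ is $\psi(x',T)$ over the negative half-line, and $-\psi(x',T)$ over the positive one. Hence
$$\int\chi\,de=\bar\gamma\int_{\mathbb T}\psi(x',T)\,dx'+\int\chi\,d\mu,\qquad\mu:=e-(\sigma_0+\bar\gamma\mathbf 1_{A^T})\,dx .$$

Consider a cube $\Box\subset\{2<|x_1|<5\}$ of side $\rho\in[\varepsilon,\frac12]$. The trace $A^T$ is full or empty in $\Box$. So (3.2), together with minimality and (3.3), gives
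$$|\mu(\Box)|\le C\varepsilon\Gamma(\rho).$$
For $\rho=\varepsilon$ we also have $|\mu|(\Box)\le C\varepsilon^d$, since the negative part of $e$ is bounded by the area of the solid.

Using a partition of unity, regard $\chi$ as compactly supported in $\mathbb R^d$. Let $\chi_j$ be its average on dyadic cubes of side $2^j\varepsilon$, up to the last index $k$ with $2^k\varepsilon\le\frac12$. The Poincaré inequality gives
$$\Big|\int(\chi_j-\chi_{j+1})\,d\mu\Big|\le C\varepsilon(1+\Lambda2^j\varepsilon)\int|\nabla\chi| .$$
At the two ends,
$$\Big|\int(\chi-\chi_0)\,d\mu\Big|\le C\varepsilon\int_{\mathbb T}g(x',T)\,dx',\qquad\Big|\int\chi_k\,d\mu\Big|\le C\Lambda\varepsilon\int|\chi| .$$
Summing over the $O(\ell)$ scales and using (6.9), we get $|\int\chi\,d\mu|\le C\varepsilon\ell^2$.

**∘ Linearization.** Collect the contributions, divide by $\varepsilon$, and repeat the argument with $-\psi$. We find
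$$\Big|\bar\gamma\int_{\mathbb T}\psi(x',T)\,dx'-\int_{\partial^*A\cap\{z>T\}}\nu_1(\nu_y\cdot\nabla\psi+p\psi)\Big|\le C\varepsilon\ell^2 .$$
By (6.1), (6.3) and the divergence theorem in $y$,
$$\bar\gamma\int_{\mathbb T}\psi(x',T)\,dx'=\int_{\partial^*A\cap\{z>T\}}\nu_1(\xi_y\cdot\nabla\psi+H\psi)+O(\varepsilon\ell).$$
Put $\omega=\nu-\xi$. By (6.8), including the strip $\{h<z<T\}$ costs only $C\varepsilon\ell$. Thus
$$\Big|\int_{\partial^*A\cap\{z>h\}}\big(-\nu_1\,\omega_y\cdot\nabla\psi+s\nu_1\psi\big)\Big|\le C\varepsilon\ell^2 .$$

By (6.3), the second term equals $\int v\psi\,dy$, and
$$Dv=-\pi_\#\big((\omega_y-\omega_1\xi_y/\xi_1)\,\mathcal H^d\big).$$
Finally,
$$a\,(\omega_y-\omega_1\xi_y/\xi_1)=\xi_1\omega_y-\xi_1(\xi\cdot\omega)\,\xi_y=\nu_1\omega_y+O(|\omega|^2),$$
because $-\xi\cdot\omega=\frac12|\omega|^2=1-\xi\cdot\nu$. This proves the lemma. ∎

### 6.5. Proof of Theorem 6.1

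We use a classical bound. The Green function of $-\operatorname{div}(a\nabla\,\cdot)+1$ on $D$, with zero conormal derivative, is bounded together with its gradient by $C|y-y'|^{1-d}$. For $d\ge2$ this follows by integrating in time the Gaussian bounds for the heat kernel and its gradient [GM, Chapter VI]. For $d=1$ it is elementary.

Let $r=C_1(m+\varepsilon)$, with $C_1\ge C_0$ to be chosen. Fix $y_0\in D$ and solve the conormal problem
$$-\operatorname{div}(a\nabla\psi)+\psi=r^{-d}\operatorname{sgn}(v)\,\mathbf 1_{I_r(y_0)}.$$
Then $\psi\in C^1(\overline D)$ and $|\psi|+|\nabla\psi|\le Cg$. Lemma 6.5 gives
$$r^{-d}\int_{I_r(y_0)}|v|\le C\varepsilon\ell^2+C\int_D g\,d\mathcal G .$$
Combining this with (6.4), and then using Lemma 6.4, we obtain
$$\mathcal M(r)\le C\varepsilon\ell^2+C\sum_j(2^jr)^{1-d}\mathcal E(2^jr)\le C\varepsilon\ell^2+C\sum_j\frac m{2^jr}\,\mathcal M(2^jr).$$
The sums run over $j\ge0$ with $2^jr\le C$. A covering argument gives $\mathcal M(2^jr)\le C\mathcal M(r)$. So the last sum is absorbed when $C_1$ is large, and
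$$\mathcal M(r)\le C\varepsilon\ell^2.$$

We may assume $m\ge C\varepsilon$. By (6.6), $\Lambda m\le1$. Apply Proposition 5.2, at radius $cm$, at a point of $\operatorname{spt}(A\Delta\bar A)\cap\{z>h\}$ where $|s|\ge m/2$. This gives $cm^n\le r^d\mathcal M(r)$. Since $r\le Cm$, we conclude that $m\le C\varepsilon\ell^2$. ∎

## 7. Homogenization and the size of the boundary layer

We write $L=L_\varepsilon$ and return to the coordinates $(x,z)$.

### 7.1. Proof of Theorem A

For the upper bound, place the cap in $\Omega$ and lift it to height $\varepsilon$. Below that height, use $\varepsilon F_1$ over the period cells contained in its base, and $\varepsilon F_0$ over the cells contained in the rest of $U$. Leave empty the remaining $O(\varepsilon^{1-d})$ cells that meet $U$. This set has volume at least $\mathrm{Vol}$, so Lemma 4.1 gives
$$E_\varepsilon(L)\le\bar E(L_0)+C\varepsilon.$$

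For the lower bound, take $T\in(K\varepsilon,2K\varepsilon)$ and put $L^\sharp=(L\cap\{z>T\})-Te_n$. Apply (3.2) to $\tilde L$ in a cube containing $\overline U$, and use (4.1). This yields
$$E_\varepsilon(L)\ge\sigma_0|U|+P_{\bar\gamma}(L^\sharp)-C\varepsilon,\qquad|L^\sharp|=\mathrm{Vol}-O(\varepsilon).$$
Theorem 2.1 now gives both (1) and (2).

Let $x$ be the center in (2). Suppose that a point of $\operatorname{spt}L\cap\{z>h\}$ lies at distance $r$ outside $B_1(x,\bar\gamma)$. Corollary 5.3 gives $\min\{r,r_0\}^n\le C\varepsilon^{1/2}$. The same argument applies to vapor inside the ball. This proves (3). ∎

### 7.2. Proof of Theorem B

**∘ Reduction of (H1) to (H2).** Under (H1), inequality (3.1) gives
$$E_\varepsilon(B)\ge c\operatorname{Per}(B,G_\varepsilon)\ge c|B|^{d/n}$$
for every set $B\subset G_\varepsilon$ of finite volume.

Let $U'$ be a disc containing the unit neighborhood of $U$, and let $L'$ be a minimizer in $U'\times\mathbb R$. Let $x_*$ be its center from Theorem A, and put $V(t)=|L'\cap\{|x-x_*|>t\}|$. Then $V(1)\le C\varepsilon^{1/2}$.

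Removing the part of $L'$ in $\{|x-x_*|>t\}$ and using Lemma 4.1 gives
$$cV^{d/n}\le\Lambda_0V-2V'.$$
So $V$ vanishes for $t\ge1+C\varepsilon^{1/(2n)}$. A lattice translate of $L'$ therefore fits in $\Omega$, and the two containers have the same minimal energy. Hence $L$ also minimizes in $U'\times\mathbb R$, where it satisfies (H2) with $\eta=1$. From now on we assume (H2).

**∘ The linearized problem.** Suppose that $m=m_\varepsilon:=\operatorname{dev}_h(L)$ satisfies $m/(\varepsilon\ell^2)\to\infty$ along a sequence $\varepsilon\to0$. By Theorem A, $m\to0$.

Translate so that the optimal ball is $\mathbf B=B_1(0,\bar\gamma)$. Let $\operatorname{sd}$ be its signed distance function, and put $\Sigma=\partial\mathbf B\cap\{z\ge0\}$. By (H2), $\Sigma$ stays at distance at least $\eta/2$ from the wall. We extend smooth functions on $\Sigma$ slightly past $\partial\Sigma$, and then constantly along rays from the center.

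Define
$$Ju=-\Delta_\Sigma u-du,\qquad\mathcal Bu=e_n\cdot\nabla_\Sigma u-\bar\gamma u\quad\text{on }\partial\Sigma .$$
For smooth $\varphi$, the surface $\{\operatorname{sd}=m\varphi\}$ has mean curvature $d+mJ\varphi+O(m^2)$. On $\{z=0\}$ its normal satisfies $\nu_z=-\bar\gamma-m\mathcal B\varphi+O(m^2)$.

By the regularity theory of almost minimizers [Ma, Chapters 26–27], $\partial L$ converges to $\Sigma$ in $C^{1,\alpha}$ locally in $\{z>0\}$. There it is a smooth graph $\{\operatorname{sd}=mu_\varepsilon\}$ with $|u_\varepsilon|\le1$ and constant mean curvature $\lambda=\lambda_\varepsilon$.

The function $u_\varepsilon$ solves a linear elliptic equation whose coefficients converge to those of $J$, with right side $(\lambda-d)/m$. This constant is bounded. Otherwise, dividing the equation by it would produce solutions with right side $1$ that tend to zero. By Schauder estimates, along a subsequence,
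$$\frac{\lambda-d}m\to c_*,\qquad u_\varepsilon\to u\ \text{ in }C^2_{\rm loc},\qquad Ju=c_*\ \text{ in }\Sigma\setminus\partial\Sigma.$$

A small change of volume can be undone by flowing along a fixed vector field supported near the top of the cap. Hence, if $L'\subset\Omega$ differs from $L$ only near $\partial\Sigma$, and by a small volume, then
$$E_\varepsilon(L)-\lambda|L|\le E_\varepsilon(L')-\lambda|L'|+C\big(|L'|-|L|\big)^2 .\tag{7.1}$$

For $X\in\Sigma$, let $u^*(X)$ be the largest limit point of $\operatorname{sd}(X_\varepsilon)/m$ over sequences $X_\varepsilon\to X$ in $\operatorname{spt}L\cap\{z>h\}$. Let $u_*(X)$ be the smallest limit point over such sequences in the support of the vapor. These functions are bounded, and they are upper and lower semicontinuous respectively. Both equal $u$ off $\partial\Sigma$.

**∘ Comparison near the contact line.** The positive function $b_0=1+\bar\gamma(z-\bar\gamma)$ satisfies $Jb_0=-d$ and $\mathcal Bb_0=0$. Take $k$ large and then $\delta$ small. On the collar $\Sigma_\delta=\Sigma\cap\{z\le\delta\}$, the function $b=b_0-kz^2$ satisfies
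$$b>0,\qquad Jb>0,\qquad\mathcal Bb=0.$$
So the maximum principle holds in the collar. There is therefore a smooth $\tilde u$ with
$$J\tilde u=c_*\ \text{ in }\Sigma_\delta,\qquad\mathcal B\tilde u=0\ \text{ on }\partial\Sigma,\qquad\tilde u=u\ \text{ on }\{z=\delta\}.$$

**Lemma 7.1.** *On $\Sigma_\delta$ we have $u^*\le\tilde u\le u_*$.*

*Proof.* Suppose that $\kappa=\max_{\Sigma_\delta}(u^*-\tilde u)/b$ is positive. Since $Jb>0$, the maximum is attained at a point $X_0=(x_0,0)\in\partial\Sigma$. For a small $\kappa'>0$ put
$$\varphi=\tilde u+\kappa b+\kappa'b\,\Big(\Big|\frac x{|x|}-\frac{x_0}{|x_0|}\Big|^2+z^2\Big).$$
Then $\mathcal B\varphi=0$, and $J\varphi\ge c_*+4c_2$ for some $c_2>0$. Also $u^*\le\varphi$, with equality only at $X_0$.

**1. The barrier.** Permute and reflect the coordinates so that the normal to $\Sigma$ at $X_0$ has positive first component. Then move $X_0$ to the origin.

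Fix a small $r_1>0$, and let $\tau>0$ be a small constant to be chosen. In $Q_{r_1}\cap\{z>0\}$, the set $\{\operatorname{sd}<m(\varphi-\tau b)\}$ has the form $\{x_1<w_1(x',z)\}$. Cut $w_1$ off outside a slightly larger neighborhood, and put
$$\bar w=w_1+z\,\zeta(z)\Big(\frac{\bar\gamma}{\sqrt{1-\bar\gamma^2}}\sqrt{1+|\nabla_{x'}w_1|^2}-\partial_zw_1\Big)\Big|_{(x',0)}.$$
Here $\zeta$ is a cutoff equal to $1$ on $[0,r_1]$ and supported in $[0,2r_1]$. Then $\bar w$ is a profile, with $C^4$ norm bounded independently of $\varepsilon$. Since $\mathcal B(\varphi-\tau b)=0$, it differs from $w_1$ by $O(m^2)$ in $C^2$ over $Q_{r_1}$.

Let $s$ and $H$ be as in Section 6. If $\tau$ is small, the following hold in $Q_{r_1}\cap\{z>h\}$ along a subsequence. The constants $c,C$ do not depend on $\tau$.

- (a) $H\ge\lambda+2c_2m$.
- (b) $s\le C\tau m$ on $L$, and $s\le-cm$ on $L\setminus Q_{r_1/2}$.
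- (c) There are points $X_\varepsilon\to0$ of $\operatorname{spt}L$ with $s(X_\varepsilon)\ge c\tau m$.

Let $A$ be the barrier with pressure $+\Lambda$ in the layer, where $\Lambda_*=32(n+2)/r_1$. By Theorem 6.1, and because $m\gg\varepsilon\ell^2$,
$$\{s<-o(m)\}\subset A\subset\{s<o(m)\}\qquad\text{in }\{h<z<1\}.\tag{7.2}$$

**2. The comparison.** For $t\in(r_1/2,r_1)$ put
$$Z_t=(L\setminus A)\cap Q_t,\qquad V_1(t)=|Z_t\cap\{z\le h\}|,\qquad V_2=|Z_t\cap\{z>h\}| .$$
By (b) and (7.2), $V_2$ does not depend on $t$, and $|Z_t|\le C\tau m$.

Compare $L$ with $L\setminus Z_t$ using (7.1), and compare $A$ with $A\cup Z_t$. Adding the two inequalities and using (2.2) gives, for a.e. $t$,
$$\int_{Z_t}(p-\lambda)\le C|Z_t|^2+2\mathcal H^d\big((L\setminus A)\cap\partial Q_t\big)=C|Z_t|^2+4V_1'(t).$$
Take $\tau$ small. By (a) and (b), $p-\lambda\ge c_2m$ on $Z_t\cap\{z>h\}$. On the rest of $Z_t$ we have $p-\lambda\ge\frac34\Lambda$. Also $C|Z_t|\le c_2m/2$. Hence
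$$\Lambda V_1(t)+c_2mV_2\le8V_1'(t).$$
Gronwall's inequality gives $V_1(3r_1/4)\le e^{-\Lambda r_1/32}\le\varepsilon^{n+2}$. Integrating over $(r_1/2,3r_1/4)$ then gives
$$V_2\le C\varepsilon^{n+2}/m\le C\varepsilon^{n+1}.$$
On the other hand, (c), (7.2) and Corollary 5.3 give $V_2\ge c(\tau m)^n\ge\varepsilon^n$. This is a contradiction, so $u^*\le\tilde u$.

The inequality $\tilde u\le u_*$ is proved in the same way, with all signs reversed. One uses the pressure $-\Lambda$ in the layer and the sets $Z_t=(A\setminus L)\cap Q_t$. The competitor $L\cup Z_t$ lies in $\Omega$ by (H2). ∎

**∘ Conclusion.** By Lemma 7.1, $u=\tilde u$ in the collar. So $u$ is smooth on $\Sigma$, $\mathcal Bu=0$, and
$$\{\operatorname{sd}<m(u-o(1))\}\subset L\subset\{\operatorname{sd}<m(u+o(1))\}\qquad\text{in }\{z>h\}.$$
The volume constraint gives $0=m\int_\Sigma u+o(m)+O(\varepsilon)$, so $\int_\Sigma u=0$.

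By Lemma A.1, $u=\mathbf a\cdot x$ for some $\mathbf a\in\mathbb R^d$. Moving the center of $\mathbf B$ by $m\mathbf a$ then gives $\operatorname{dev}_h(L)=o(m)$. This contradicts the definition of $m$. Therefore
$$\operatorname{dev}_h(L)\le\bar m:=C\varepsilon\ell^2 .$$
The estimate in measure follows, because $\Omega\cap G_\varepsilon\cap\{z\le h\}$ has volume $O(\varepsilon)$.

It remains to estimate the normal. The bound is trivial where $z\le C\bar m$. At a boundary point $X$ of greater height $z$, the set $\partial L\cap B_{cz}(X)$ lies within $\bar m$ of the sphere, so it is flat at scale $cz$. By [Ma, Chapter 26] it is, in a smaller ball, a graph $\{\operatorname{sd}=f\}$ with $|f|\le\bar m$ and scale-invariant $C^{1,\alpha}$ bounds.

The function $f$ solves a linear uniformly elliptic equation with right side $\lambda-d$. The same equation on a fixed ball near the top of the cap gives $|\lambda-d|\le C\bar m$. The interior gradient estimate now yields $|\nabla f(X)|\le C\bar m/z$. ∎

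## Appendix A. The kernel of the linearized problem

The following nondegeneracy of the cap is well known.

**Lemma A.1.** *Let $u\in C^\infty(\Sigma)$. If $Ju$ is constant, $\mathcal Bu=0$ and $\int_\Sigma u=0$, then $u$ is a linear function of $x$.*

*Proof.* Subtracting a multiple of $b_0$ gives a function $u_1$ with $Ju_1=0$ and $\mathcal Bu_1=0$. Expand $u_1$ in spherical harmonics in $x/|x|$; for $d=1$, take its even and odd parts. Let $\theta$ be the polar angle measured from the top of the cap.

The component of degree $0$ is a multiple of $\cos\theta=z-\bar\gamma$. Since $\mathcal B\cos\theta=1$, it vanishes.

Write the coefficient of a harmonic of degree $k\ge1$ as $f(\theta)\sin\theta$. Then
$$(\sin^{d+1}\theta\,f')'=(k-1)(k+d-1)\sin^{d-1}\theta\,f,$$
and $f'=0$ on $\partial\Sigma$. Multiply by $f$ and integrate. This shows that $f$ is constant for $k=1$ and zero for $k\ge2$.

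Thus $u=\mathbf a\cdot x+t\,b_0$ for some $t$. Since $b_0>0$, the zero mean forces $t=0$. ∎

## Appendix B. The exponent 1 is optimal

Take $\gamma\equiv0$ and $\phi=-k\phi_0$. Here $\phi_0\ge0$ is smooth and periodic, has mean $1$, and vanishes near the boundary of the unit cell. Then $\sigma_0=\bar\gamma=0$, and $L_0$ is the unit half-ball. Let $U$ contain a disc of radius $2$, so that (H1) holds.

Take a half-ball of radius $\rho$, and fill the holes in all cells contained in its base. This set has energy at most $\rho^d\bar E(L_0)+C_d\varepsilon$. Its volume is at least $\mathrm{Vol}$ if $\rho=1-c_dk\varepsilon$. The constants $c_d,C_d$ depend only on $d$. For large $k$, Lemma 4.1 therefore gives
$$E_\varepsilon(L_\varepsilon)\le\bar E(L_0)-\varepsilon .$$
Since $\operatorname{Per}(L_\varepsilon,\{z>0\})\le E_\varepsilon(L_\varepsilon)$, the isoperimetric inequality in the half-space yields
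$$|L_\varepsilon\cap\{z>0\}|\le\mathrm{Vol}-c\varepsilon.\tag{B.1}$$
So $|L_\varepsilon\Delta(L_0+x)|\ge c\varepsilon$ for every $x$.

Now suppose that $m=\operatorname{dev}_h(L_\varepsilon)\le\varepsilon$. The isoperimetric inequality gives $\operatorname{Per}(L_\varepsilon,\{z>h\})\ge\bar E(L_0)-C\varepsilon$. Hence $\operatorname{Per}(L_\varepsilon,\{0<z\le h\})\le C\varepsilon$.

By (2.1), almost every slice of $L_\varepsilon$ at a height in $(0,h)$ has area at least that of the unit disc minus $C\varepsilon$. It follows that
$$|L_\varepsilon\cap\{z>0\}|\ge\mathrm{Vol}-Cm-C\varepsilon^2.$$
Together with (B.1), this gives $m\ge c\varepsilon$.
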